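\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Singular Abreu equations in the plane]{A short proof of Le's theorems on singular Abreu equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of N.~Q.~Le's theorem on the solvability of the second boundary value problem for singular Abreu equations in two dimensions. We do the same for his theorem that the solutions approximate minimizers of convex functionals with a convexity constraint. The central H\"older estimate is deduced from the De Giorgi--Nash theorem by a partial Legendre transform whose direction depends on the two points being compared. This replaces the regularity theory of the linearized Monge--Amp\`ere equation and the $W^{2,1+\e}$ estimates. Both theorems are obtained under weaker hypotheses than the original ones.
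\end{abstract}
\maketitle

\section{Introduction}

This paper gives a simpler proof of the two principal results of Le \cite[Theorems 2.1 and 2.3]{Le}: the solvability of a planar fourth order equation of Abreu type with a singular right hand side, and the convergence of its solutions to the minimizer of a constrained variational problem. They appear, slightly strengthened, as Theorems \ref{T1} and \ref{T2} below. We first recall where the equation comes from and how it has been treated so far.

Let $\Om_0\subset\subset\Om\subset\R^2$ be convex domains and let $\varphi$ be convex in $\Om$. The problem is to minimize
\begin{equation}\label{J}
J(v)=\int_{\Om_0}\big[F^0(x,v)+F^1(x,Dv)\big]\,dx
\end{equation}
over the set
\[
\bar S[\varphi,\Om_0]=\{v:\Om\to\R\mid v\text{ is convex and }v=\varphi\text{ in }\Om\setminus\Om_0\}.
\]
The motivating example is the Rochet--Chon\'e model \cite{RC} of monopoly pricing, in which $F^0=\gamma(x)z$ and $F^1=\gamma(x)(|p|^2/2-x\cdot p)$ for a density $\gamma\geq0$.

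\subsection{Approximation by equations of Abreu type}
For $F^1=0$, Carlier and Radice \cite{CR} replaced the constraint by the penalty terms
\[
\frac1{2\e}\int_{\Om\setminus\Om_0}(v-\varphi)^2\,dx-\e\int_\Om\log\det D^2v\,dx .
\]
The resulting Euler--Lagrange equation is of the type introduced by Abreu \cite{Ab}. It reads $U^{ij}w_{ij}=f$, where $U$ is the cofactor matrix of $D^2u$ and $w=(\det D^2u)^{-1}$. Le \cite{Le} allowed $F^1\neq0$. Then $f$ contains second derivatives of $u$, and the best one can say is that $|f|\leq C(1+\Delta u)$. The main task is to prove a global H\"older estimate for $w$ with such an $f$. After that, Schauder theory takes over.

\subsection{Earlier proofs of the H\"older estimate}
In \cite{Le}, the $W^{2,1+\e}$ estimates of De Philippis--Figalli--Savin \cite{DFS} and Schmidt \cite{Sch}, made global by the method of Savin \cite{S2}, give $f\in L^{1+\e}$. The global H\"older estimate of Le and Nguyen \cite{LN} for the linearized Monge--Amp\`ere equation is then applied. That estimate rests on the Harnack inequality of Caffarelli and Guti\'errez \cite{CG} and on Savin's boundary localization theorem \cite{S1}. Later work treats the singular term as a divergence \cite{LeJMAA,LZ,GL,CGLWZ}, or trades it for a drift \cite{KLWZ,LeTw}. These methods reach further, in particular to higher dimensions, but they too rely on the theory of the linearized Monge--Amp\`ere operator in sections.

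Closest to our argument is the paper of L.~Wang \cite{W}; see also Liu \cite{Liu}, Le and Zhou \cite{LZ}, and Wang and Zhou \cite{WZ}. Wang observed that the partial Legendre transform makes the planar operator $U^{ij}\p_{ij}$ uniformly elliptic, so that the De Giorgi--Nash theorem can replace \cite{CG}. His estimate is an interior one. It uses the $W^{2,1+\e}$ estimate for the right hand side, Heinz's modulus of convexity to find a disc in the transformed domain, and Caffarelli's $C^{1,\alpha}$ estimate to return to the original variables.

\subsection{The present argument}
We keep Wang's change of variables $P=(x_1,\p u/\p x_2)$ and obtain a global estimate without any of these three inputs.
\begin{itemize}
\item In the plane $\Delta u=\trace U$, so the singular term is dominated by quadratic barriers. Le \cite{Le} used this to bound $w$. We use it also at small scales.
\item The transformed domain contains a disc of radius $c\dist(x,\p\Om)^2$ about $P(x)$. This follows by estimating the area of one triangle.
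\item To compare $w(x)$ with $w(y)$, we take the $x_2$-axis orthogonal to $Du(x)-Du(y)$. Then $|P(x)-P(y)|\leq|x-y|$, and no modulus of continuity of $Du$ is needed.
\end{itemize}
The last observation is, to our knowledge, new in this setting. The remaining parts of the proof follow the plan of \cite{Le}, but they are shorter too. One inequality (Lemma \ref{test}) yields both the bound for $u$ and the convergence theorem, and the penalized functional is never used.

Apart from textbook material, we quote only the Schauder estimate of Trudinger and Wang \cite{TW08} for the Monge--Amp\`ere equation. It is also used in \cite{Le}, and it applies only after $w$ has been shown to be H\"older continuous.

\medskip\noindent{\bf Notation.}
Subscripts on $u,w,\dots$ denote derivatives, and repeated indices are summed. A function $u\in C^2(\bom)$ is \emph{uniformly convex} if $D^2u>0$ on $\bom$. For such $u$ we put $d=\det D^2u$ and $L=U^{ij}\p_{ij}$. Thus
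\begin{equation}\label{id}
\trace U=\Delta u\geq2\sqrt d,\qquad Lu=2d,\qquad Lg=(U^{ij}g_i)_j ,
\end{equation}
the last identity holding for $u\in C^3$. On $\p\Om$, the unit tangent, outer unit normal and curvature are $\tau$, $\nu$ and $\mathcal K$. We write $\mathcal K_0=\min\mathcal K$, $u_{\tau\tau}=u_{ij}\tau_i\tau_j$ and $\ell(x)=\dist(x,\p\Om)$.

\medskip
Section \ref{s2} contains the statements and Section \ref{s3} the tools. The a priori estimates are derived in Section \ref{s4}, and the theorems are proved in Section \ref{s5}.

\section{Statements of the main results}\label{s2}

Throughout, $\Om_0\subset\subset\Om$ are smooth, bounded, convex domains in $\R^2$, and $\Om$ is uniformly convex. We fix
\[
0\leq\theta<1/2,\qquad \varphi\in C^{3,1}(\bom),\qquad \psi\in C^{1,1}(\bom)\quad\text{with}\quad\psi_0:=\min_{\p\Om}\psi>0 .
\]
The functions $F^0(x,z)$ and $F^1(x,p)$ are smooth, and $f^0=\p F^0/\p z$. As in \cite{Le}, there are nonnegative constants $\rho,c_0,C_*,\bar c_0,\bar C_*$ and a continuous increasing function $\eta$ such that, for $x\in\Om_0$ and each $i=1,2$,
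\begin{gather}
(f^0(x,z)-f^0(x,\tilde z))(z-\tilde z)\geq\rho|z-\tilde z|^2,\qquad |f^0(x,z)|\leq\eta(|z|),\label{A1}\\
0\leq D_p^2F^1(x,p)\leq C_*I,\qquad |F^1_{p_ix_i}(x,p)|\leq c_0|p|+C_*,\label{A2}\\
|\nabla_pF^1(x,p)|\leq\eta(|p|),\qquad |F^1_{p_i}(y,p)|\leq\bar c_0|p|+\bar C_*\quad\text{for }y\in\p\Om_0 .\label{A3}
\end{gather}
For $\delta>0$ set
\[
E[u]=f^0(x,u)-\Div\big(\nabla_pF^1(x,Du)\big),\qquad
f_\delta[u]=\begin{cases}E[u]&\text{in }\Om_0,\\ \delta^{-1}(u-\varphi)&\text{in }\Om\setminus\Om_0 .\end{cases}
\]
The second boundary value problem asks for a uniformly convex $u$ with
\begin{equation}\label{P}
\left\{\begin{aligned}
U^{ij}w_{ij}&=f_\delta[u],& w&=(\det D^2u)^{\theta-1}&&\text{in }\Om,\\
u&=\varphi,& w&=\psi&&\text{on }\p\Om .
\end{aligned}\right.
\end{equation}

\begin{thm}[Solvability]\label{T1}
There is $\kappa>0$, depending only on $\Om_0$ and $\Om$, with the following properties.
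\begin{enumerate}
\item[(i)] If
\begin{equation}\label{SC}
\min\{c_0,\bar c_0\}\leq\kappa\,(\psi_0+\rho+\delta^{-1}),
\end{equation}
then \eqref{P} has a uniformly convex solution that lies in $W^{4,q}(\Om)$ for every $q\in(2,\infty)$.
\item[(ii)] If $\bar c_0=\bar C_*=0$, then such a solution exists, and it is the only uniformly convex solution in $W^{4,q}(\Om)$, for any $q>2$.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite[Theorem 2.1]{Le} it is assumed that $\min\{c_0,\bar c_0\}$ is small in terms of $\psi_0,\Om_0,\Om$, or that $\min\{\rho,\delta^{-1}\}$ is large in terms of $\min\{c_0,\bar c_0\},\Om_0,\Om$. Condition \eqref{SC} covers both alternatives.
\end{rem}

For the approximation theorem, let $\e>0$ and consider
\begin{equation}\label{Pe}
\left\{\begin{aligned}
\e\,U_\e^{ij}(w_\e)_{ij}&=f_\e[u_\e],& w_\e&=(\det D^2u_\e)^{\theta-1}&&\text{in }\Om,\\
u_\e&=\varphi,& w_\e&=\psi&&\text{on }\p\Om .
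\end{aligned}\right.
\end{equation}

\begin{thm}[Convergence]\label{T2}
Let $\varphi$ be convex. Then \eqref{Pe} has a uniformly convex solution in $\bigcap_{q<\infty}W^{4,q}(\Om)$ whenever $\min\{c_0,\bar c_0\}\leq\kappa(\rho+\e^{-1})$, and so for all small $\e$.

Let $u_\e\in W^{4,q}(\Om)$, $q>2$, be any uniformly convex solutions. Every sequence $\e\to0$ has a subsequence along which $u_\e$ converges, locally uniformly in $\Om$, to a minimizer of $J$ over $\bar S[\varphi,\Om_0]$. If $\rho>0$, the minimizer is unique and the whole family converges to it.
\end{thm}

\begin{rem}
In \cite[Theorem 2.3]{Le}, $\varphi$ is uniformly convex, $\rho>0$, and $\rho$ is large unless $\bar c_0=\bar C_*=0$. Le later removed these restrictions in \cite{LePRS}, changing the penalty term when $\varphi$ is not uniformly convex. Here the scheme is unchanged.
\end{rem}

\begin{rem}[Constants]\label{const}
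The letters $C$ and $c$ denote positive \emph{universal} constants, which may vary from line to line. They depend only on $\Om_0,\Om,\theta,\eta$, on a positive lower bound for $\psi_0$, and on upper bounds for $\rho$, $\delta^{-1}$, $c_0$, $C_*$, $\bar c_0$, $\bar C_*$, $\|\varphi\|_{C^2}$ and $\|\psi\|_{C^{1,1}}$. The value $\delta^{-1}=0$ is allowed in Section \ref{s4}.
\end{rem}

\section{Tools used in the proofs}\label{s3}

We use freely the comparison principle for the Monge--Amp\`ere equation, the maximum principle for weak and for $W^{2,q}$ solutions \cite[Theorems 8.1 and 9.1]{GT}, linear Schauder and $L^q$ theory, and the Leray--Schauder degree. Two further results are quoted.

\begin{thm}[De Giorgi--Nash; {\cite[Theorem 8.22]{GT}}]\label{DG}
Let $a$ be measurable with $0<\lambda\leq a\leq\Lambda$ in a disc $B_r$ of the $(s,t)$-plane. If $h\in W^{1,2}(B_r)$ is a bounded weak solution of $h_{ss}+(ah_t)_t=0$, then
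\[
\osc_{B_\sigma}h\leq C(\sigma/r)^\alpha\osc_{B_r}h\qquad\text{for concentric discs with }0<\sigma\leq r ,
\]
where $\alpha\in(0,1)$ and $C$ depend only on $\lambda$ and $\Lambda$.
\end{thm}

\begin{thm}[Trudinger--Wang {\cite[Theorem 1.1]{TW08}}; see also \cite{S1}]\label{TW}
Let $\beta\in(0,1)$, and let $g\in C^\beta(\bom)$ be positive on $\bom$. The problem $\det D^2u=g$ in $\Om$, $u=\varphi$ on $\p\Om$, has a unique convex solution. Its $C^{2,\beta}(\bom)$ norm is bounded in terms of $\beta$, $\Om$, $\|\varphi\|_{C^3}$, $\|g\|_{C^\beta}$ and $\min g$.
\end{thm}

\begin{rem}\label{boot}
If moreover $g\in W^{2,q}(\Om)$ with $q>2$, then $u\in W^{4,q}(\Om)$. We recall the standard argument. For some $\mu>0$ we have $g\in C^{1,\mu}(\bom)$, and $u\in C^{3,\mu}_{\rm loc}(\Om)$ by difference quotients. For a smooth vector field $T=a^k\p_k$ tangent to $\p\Om$,
\[
L(Tu)=Tg+2g\Div a+(La^k)u_k\quad\text{in }\Om,\qquad Tu=T\varphi\quad\text{on }\p\Om .
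\]
Schauder theory gives $Tu\in C^{2,\mu}(\bom)$. Solving $\det D^2u=g$ for $u_{\nu\nu}$ near $\p\Om$ then gives $u\in C^{3,\mu}(\bom)$. Now \cite[Theorem 9.19]{GT} gives $Tu\in W^{3,q}(\Om)$, and we solve for $u_{\nu\nu}$ once more.
\end{rem}

Since $\Om$ is uniformly convex, we can fix $b\in C^\infty(\bom)$ with $D^2b\geq I$ and $b=0$ on $\p\Om$. Then $-C\ell\leq b\leq0$. We also fix a convex function $\tilde u$ with boundary values $\varphi$: we take $\tilde u=\varphi$ if $\varphi$ is convex, and $\tilde u=\varphi+\|D^2\varphi\|_\infty b$ otherwise.

\begin{lem}\label{barrier}
Let $u\in C^2(\bom)$ be uniformly convex and let $w\in W^{2,q}(\Om)$, $q>2$. If $|Lw|\leq K\Delta u$ in $\Om$ and $w=\psi$ on $\p\Om$, then $|w-\psi|\leq(K+\|D^2\psi\|_\infty)|b|$.
\end{lem}

\begin{proof}
By \eqref{id}, $Lb\geq\Delta u$ and $|L\psi|\leq\|D^2\psi\|_\infty\Delta u$. Apply the maximum principle to the functions $(K+\|D^2\psi\|_\infty)b\pm(w-\psi)$.
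\end{proof}

The next lemma collects elementary facts about convex functions. That an integral over $\Om\setminus\Om_0$ controls the maximum norm was noticed in \cite[Lemma 2.1]{LePRS}.

\begin{lem}\label{convex}
Let $u\in C^1(\bom)$ be convex with $u=\varphi$ on $\p\Om$. Put
\[
\zeta=u-\tilde u,\qquad m=\max_{\p\Om}\varphi,\qquad M=m-\min_{\bom}u .
\]
Then $-M-C\leq\zeta\leq C$ and $|Du|\leq M/\ell$ in $\Om$. Moreover, each of
\[
\int_{\Om_0}\zeta^2,\qquad \int_{\Om\setminus\Om_0}(u-\varphi)\zeta,\qquad \frac{\mathcal K_0}2\int_{\p\Om}\zeta_\nu^2
\]
is at least $c_1M^2-C(1+M)$. Here $c_1>0$ depends only on $\Om_0,\Om$, and $C$ only on $\Om,\|\varphi\|_{C^2}$.
\end{lem}

\begin{proof}
The function $m-u$ is concave with values in $[0,M]$. This gives the bounds for $\zeta$ and $Du$. Let $x_0$ be a minimum point of $u$. Concavity on the ray from $x_0$ through $x$ gives
\[
m-u(x)\geq M\ell(x)/\diam\Om .
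\]
Both $\zeta$ and $u-\varphi$ differ from $u-m$ by at most $C$, so the first two integrals are bounded below as claimed. For $z\in\p\Om$ we have $u(x_0)\geq\varphi(z)-|Du(z)|\diam\Om$ and $Du(z)=D\tilde u(z)+\zeta_\nu(z)\nu$. Hence $M\leq C+|\zeta_\nu(z)|\diam\Om$. Square this and integrate over $\p\Om$.
\end{proof}

\section{A priori estimates}\label{s4}

The goal of this section is the following estimate. The constant $\kappa$ is fixed in Lemma \ref{sup}.

\begin{thm}\label{apriori}
Assume \eqref{SC}, and let $u\in W^{4,q}(\Om)$, $q>2$, be a uniformly convex solution of \eqref{P}. There are universal constants $\beta\in(0,1)$ and $C$ such that $w\geq C^{-1}$ and $\|w\|_{C^\beta(\bom)}\leq C$.
\end{thm}

The proof has three parts:
\begin{itemize}
\item a bound for $u$ (Lemma \ref{sup});
\item two-sided bounds for $\det D^2u$ (Lemma \ref{det});
\item the H\"older estimate (Proposition \ref{holder}).
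\end{itemize}
Note that $u\in C^3(\bom)$ and $w\in W^{2,q}(\Om)$. We keep the notation $\zeta$, $M$ of Lemma \ref{convex}.

\subsection{Bounds for the solution and its Hessian determinant}
As in \cite{LeJDE,Le}, we test the equation with a function vanishing on the boundary. If $\xi\in C^2(\bom)$ and $\xi=0$ on $\p\Om$, then $D\xi=\xi_\nu\nu$ there. Since $U^{ij}\nu_i\nu_j=u_{\tau\tau}$, two integrations by parts give the first of the identities
\begin{equation}\label{green}
\int_\Om\xi\,Lw=\int_\Om w\,L\xi-\int_{\p\Om}\psi\,u_{\tau\tau}\,\xi_\nu,\qquad\quad \xi_{\tau\tau}=\mathcal K\xi_\nu\quad\text{on }\p\Om .
\end{equation}
The second follows by differentiating $\xi=0$ twice along $\p\Om$.

\begin{lem}\label{test}
Let $u\in W^{4,q}(\Om)$, $q>2$, be uniformly convex, with $u=\varphi$ and $w:=d^{\theta-1}=\psi$ on $\p\Om$. If $v$ is convex in $\Om$ and equals $\tilde u$ near $\p\Om$, then
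\[
\int_\Om(u-v)\,Lw+\frac{\psi_0\mathcal K_0}2\int_{\p\Om}\zeta_\nu^2\leq C ,
\]
where $C$ depends only on $\Om$, $\|\varphi\|_{C^2}$ and the upper and lower bounds for $\psi$ on $\p\Om$.
\end{lem}

\begin{proof}
Let $B=\|\zeta_\nu\|_{L^2(\p\Om)}$. By \eqref{id}, $wLu=2d^\theta\leq2+\Delta u$, so $\int_\Om wLu\leq C(1+B)$ by the divergence theorem. Also $u_{\tau\tau}=\mathcal K\zeta_\nu+\tilde u_{\tau\tau}$. Thus \eqref{green} with $\xi=\zeta$ gives
\[
\int_\Om\zeta\,Lw\leq C(1+B)-\psi_0\mathcal K_0B^2-\int_\Om wL\tilde u .
\]
The function $\tilde u-v$ has compact support, $D^2v$ is a nonnegative matrix-valued measure, and $wU$ is continuous and positive. Applying \eqref{green} to mollifications of $\tilde u-v$, we get in the limit
\[
\int_\Om(\tilde u-v)\,Lw\leq\int_\Om wL\tilde u .
\]
Add the two inequalities and use $CB\leq C'+\psi_0\mathcal K_0B^2/2$.
\end{proof}

The two ways of estimating the divergence term in the next lemma are those of \cite{Le}.

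\begin{lem}\label{lagr}
If $u\in C^2(\bom)$ is convex and $u=\varphi$ on $\p\Om$, then
\[
\int_{\Om_0}\zeta\,E[u]\geq\rho\int_{\Om_0}\zeta^2-C_1\min\{c_0,\bar c_0\}M^2-C(1+M),
\]
where $C_1$ depends only on $\Om_0,\Om$, and $C$ does not depend on $\delta$.
\end{lem}

\begin{proof}
Let $\ell_0=\dist(\Om_0,\p\Om)$ and $C_1=2(|\Om_0|+|\p\Om_0|)/\ell_0$. On $\overline{\Om_0}$ we have $|Du|\leq M/\ell_0$ and $-M-C\leq\zeta\leq C$. By \eqref{A1}, $\zeta f^0(x,u)\geq\rho\zeta^2-\eta(|\tilde u|)|\zeta|$. It remains to bound
\[
I=\int_{\Om_0}\zeta\Div\big(\nabla_pF^1(x,Du)\big)
\]
from above. First expand the divergence. By \eqref{A2}, $0\leq F^1_{p_ip_j}u_{ij}\leq C_*\Delta u$, and $\int_{\Om_0}\Delta u\leq CM$ by the divergence theorem. So
\[
I\leq C\int_{\Om_0}\Delta u+2|\Om_0|(M+C)(c_0M/\ell_0+C_*)\leq C_1c_0M^2+C(1+M).
\]
Alternatively, integrate by parts. Convexity in $p$ gives $\nabla_pF^1(x,Du)\cdot D\zeta\geq\nabla_pF^1(x,D\tilde u)\cdot D\zeta$. So by \eqref{A3},
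\[
I\leq2|\p\Om_0|(M+C)(\bar c_0M/\ell_0+\bar C_*)+\int_{\Om_0}\eta(|D\tilde u|)|D\zeta|\leq C_1\bar c_0M^2+C(1+M).\qedhere
\]
\end{proof}

\begin{lem}\label{sup}
Let $\kappa=c_1/(2C_1)$. Under the hypotheses of Theorem \ref{apriori}, $M\leq C$.
\end{lem}

\begin{proof}
Take $v=\tilde u$ in Lemma \ref{test} and substitute $Lw=f_\delta[u]$. Lemmas \ref{convex} and \ref{lagr} give
\[
\big[c_1(\psi_0+\rho+\delta^{-1})-C_1\min\{c_0,\bar c_0\}\big]M^2\leq C(1+M).
\]
By \eqref{SC}, the bracket is at least $c_1\psi_0/2$.
\end{proof}

\begin{lem}\label{det}
Under the hypotheses of Theorem \ref{apriori}, $C^{-1}\leq d\leq C$ and $|Lw|\leq C\Delta u$.
\end{lem}

\begin{proof}
By Lemma \ref{sup}, $u$ is bounded in $\Om$ and $Du$ is bounded in $\Om_0$. So \eqref{A1} and \eqref{A2} give
\[
-C_*\Delta u-C\leq Lw\leq C .
\]
Let $W=\max w$ and $\gamma=\frac1{2(1-\theta)}<1$. Since $\Delta u\geq2\sqrt d\geq2W^{-\gamma}$, we have $|Lw|\leq C(1+W^\gamma)\Delta u$. Lemma \ref{barrier} gives $W\leq C(1+W^\gamma)$. Hence $W\leq C$, $d\geq C^{-1}$ and $|Lw|\leq C\Delta u$.

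For the other bound we use the auxiliary function of Chau and Weinkove \cite{CW}. Because $d\geq C^{-1}$, there is a universal $N$ with
\[
L\log w\leq Lw/w\leq Cd^{1-\theta}\leq2Nd=NLu .
\]
So $\log w-Nu$ attains its minimum on $\p\Om$. Therefore $w\geq C^{-1}$, that is, $d\leq C$.
\end{proof}

\subsection{The H\"older estimate}
The following statement is about the linear operator $L$ only.

\begin{prop}\label{holder}
Let $u\in C^3(\bom)$ be uniformly convex and let $w\in W^{2,q}(\Om)$, $q>2$. Suppose that
\[
0<\lambda\leq\det D^2u\leq\Lambda,\quad |Lw|\leq K\Delta u\quad\text{in }\Om,\qquad u=\varphi,\quad w=\psi\quad\text{on }\p\Om .
\]
Then $\|w\|_{C^{\alpha/4}(\bom)}\leq C$, where $\alpha$ is the exponent of Theorem \ref{DG} and $C$ depends only on $\lambda$, $\Lambda$, $K$, $\Om$, $\|\varphi\|_{C^2}$ and $\|\psi\|_{C^{1,1}}$.
\end{prop}

\begin{proof}
In this proof all constants have the dependence just stated. By Lemma \ref{barrier},
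\begin{equation}\label{bdry}
|w-\psi|\leq C\ell\quad\text{in }\Om .
\end{equation}
Let $k=\|D^2\varphi\|_\infty+\sqrt\Lambda$. Then $\varphi+kb\leq u$ by comparison. Also $u\leq\varphi-kb$, because $u-\varphi+kb$ is convex and vanishes on $\p\Om$. Hence $|Du|\leq C$ on $\p\Om$, and by convexity in all of $\Om$.

\smallskip\noindent
{\it Step 1: Separation from the boundary.} We claim that
\begin{equation}\label{sep}
(Du(z)-Du(x))\cdot(z-x)\geq c\,\ell(x)^2\qquad\text{for }x\in\Om,\ z\in\p\Om .
\end{equation}
We use a volume comparison of a classical kind; compare \cite{S1,SZ}. Let $v(y)=u(y)-u(x)-Du(x)\cdot(y-x)\geq0$ and $H=\min_{\p\Om}v>0$. By convexity, the left side of \eqref{sep} is at least $v(z)$. So it suffices to show $H\geq c\,\ell(x)^2$.

Let $\Gamma:\R\to\p\Om$ be an arclength parametrization with $v(\Gamma(0))=H$. On $\p\Om$, $v$ equals $\varphi$ minus an affine function of bounded slope, so $|(v\circ\Gamma)''|\leq C$. As $(v\circ\Gamma)'(0)=0$, we get $v(\Gamma(\sqrt H))\leq CH$. Therefore $0\leq v\leq CH$ on the triangle $T$ with vertices $x$, $\Gamma(0)$, $\Gamma(\sqrt H)$. The point $x$ is at distance at least $\ell(x)$ from the tangent line at $\Gamma(0)$, and $\Gamma(\sqrt H)-\Gamma(0)=\sqrt H\,\Gamma'(0)+O(H)$. Hence
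\[
2|T|\geq\ell(x)\sqrt H-CH .
\]
On the other hand, $|T|\leq CH$. Indeed, if $|T|>0$, an area-preserving affine map makes $T$ equilateral, with inscribed disc $B_r(y_0)$ and $|T|=3\sqrt3\,r^2$. Comparison gives $v\leq CH+\frac{\sqrt\lambda}2(|y-y_0|^2-r^2)$ in this disc, and $v(y_0)\geq0$ forces $r^2\leq CH$. The two bounds for $|T|$ give $\ell(x)\leq C\sqrt H$, proving \eqref{sep}.

\smallskip\noindent
{\it Step 2: The partial Legendre transform.} The hypotheses are invariant under rotations, so we may use any orthonormal coordinates. The constants below do not depend on this choice. Define
\[
P(y)=(s,t)=(y_1,u_2(y)).
\]
Since $u_{22}>0$ and $\Om$ is convex, $P$ is a diffeomorphism of $\bom$ onto its image, and $ds\,dt=u_{22}\,dy$. Write $\hat g=g\circ P^{-1}$. From $g_1=\hat g_s+u_{12}\hat g_t$ and $g_2=u_{22}\hat g_t$ we obtain
\[
U^{ij}g_i\xi_j\,dy=(\hat g_s\hat\xi_s+\hat d\,\hat g_t\hat\xi_t)\,ds\,dt .
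\]
Thus, as in \cite{W}, subsolutions and supersolutions of $L$ become weak subsolutions and supersolutions of the uniformly elliptic operator
\[
\hat L=\p_s^2+\p_t(\hat d\,\p_t),\qquad\lambda\leq\hat d\leq\Lambda .
\]
Fix $x\in\Om$, and let $B_r$ denote the disc of radius $r$ about $P(x)$. The left side of \eqref{sep} equals
\[
(u_1(z)-u_1(x))(z_1-x_1)+(u_2(z)-u_2(x))(z_2-x_2),
\]
which is at most $C|P(z)-P(x)|$. So for $R=c\,\ell(x)^2$ with $c$ small, $\overline{B_R}$ does not meet $P(\p\Om)$. Hence $\overline{B_R}\subset P(\Om)$.

\smallskip\noindent
{\it Step 3: Oscillation in the new variables.} Let $0<\sigma<R$ and $r=\sqrt{\sigma R}$. The coordinate functions satisfy $Ly_1=Ly_2=0$, so Theorem \ref{DG} gives $|y-x|\leq C(r/R)^\alpha$ on $P^{-1}(B_r)$. Put $Q(y)=K|y-x|^2/2$. Then
\[
0\leq\hat Q\leq\mu:=C(r/R)^{2\alpha}\quad\text{in }B_r,\qquad L(w+Q)\geq0\geq L(w-Q),
\]
because $LQ=K\Delta u$. Let $h\in\hat w+W^{1,2}_0(B_r)$ solve $\hat Lh=0$. The weak maximum principle gives $\hat w+\hat Q\leq h+\mu$ and $\hat w-\hat Q\geq h-\mu$, so $|\hat w-h|\leq\mu$. It also gives $\osc_{B_r}h\leq\osc_\Om w\leq C$. Applying Theorem \ref{DG} to $h$, we find
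\[
\osc_{B_\sigma}\hat w\leq C(\sigma/r)^\alpha+2\mu\leq C(\sigma/R)^{\alpha/2}.
\]
Since $w$ is bounded, it follows that
\begin{equation}\label{inP}
|w(y)-w(x)|\leq C\left(\frac{|P(y)-P(x)|}{\ell(x)^2}\right)^{\alpha/2}\qquad\text{for all }x,y\in\Om .
\end{equation}

\smallskip\noindent
{\it Step 4: Choice of the axes.} Let $x,y\in\Om$ and $\sigma=|x-y|$. Choose the second coordinate axis orthogonal to $Du(x)-Du(y)$. Then $u_2(x)=u_2(y)$, and so
\[
|P(y)-P(x)|=|y_1-x_1|\leq\sigma .
\]
If $\ell(x)\geq\sigma^{1/4}$, then \eqref{inP} gives $|w(y)-w(x)|\leq C\sigma^{\alpha/4}$. If $\ell(x)<\sigma^{1/4}$, then \eqref{bdry} gives $|w(y)-w(x)|\leq C(\ell(x)+\sigma)\leq C\sigma^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Combine Lemma \ref{det} with Proposition \ref{holder}, and take $\beta=\alpha/4$.
\end{proof}

\section{Proofs of the main theorems}\label{s5}

\begin{proof}[Proof of Theorem \ref{T1}]
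(i) We use the degree argument of \cite{TW05,CW,Le}. For $t\in[0,1]$, replace $F^0,F^1,\delta^{-1},\psi$ in \eqref{P} by $tF^0,\ tF^1,\ t\delta^{-1},\ t\psi+1-t$. The constants $\rho,c_0,\bar c_0$ are multiplied by $t$, and $\psi_0$ becomes $t\psi_0+1-t\geq\min\{\psi_0,1\}$. So \eqref{SC} persists, and by Remark \ref{const}, Theorem \ref{apriori} holds with $\beta$ and $C$ independent of $t$. Take $R>\max\{C,1\}$ and let
\[
D=\{w\in C^\beta(\bom)\mid \min w>R^{-1},\ \|w\|_{C^\beta(\bom)}<R\}.
\]
For $w\in\overline D$, let $u\in C^{2,\beta}(\bom)$ be the solution of $\det D^2u=w^{1/(\theta-1)}$, $u=\varphi$ on $\p\Om$, given by Theorem \ref{TW}. Define $\Phi_t(w)$ by
\[
L\,\Phi_t(w)=tf_\delta[u]\quad\text{in }\Om,\qquad\Phi_t(w)=t\psi+1-t\quad\text{on }\p\Om .
\]
On $\overline D$, the operators $L$ are uniformly elliptic with uniformly H\"older coefficients, and $f_\delta[u]$ is uniformly bounded. So $\Phi_t(w)$ is well defined and bounded in $W^{2,q}(\Om)$ for each $q<\infty$. Hence $\Phi:[0,1]\times\overline D\to C^\beta(\bom)$ has relatively compact range. It is continuous by these bounds and the uniqueness for the two Dirichlet problems.

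By Remark \ref{boot}, a fixed point of $\Phi_t$ yields a solution of the modified problem that lies in every $W^{4,q}(\Om)$. By Theorem \ref{apriori}, the fixed point is not on $\p D$. Since $\Phi_0\equiv1\in D$, we get
\[
\deg(\mathrm{id}-\Phi_1,D,0)=\deg(\mathrm{id}-\Phi_0,D,0)=1 .
\]
So $\Phi_1$ has a fixed point, which solves \eqref{P}.

(ii) Existence follows from (i). Let $u$ and $\bar u$ be two solutions, and put $\xi=u-\bar u$. Write \eqref{green} for each of them and subtract:
\[
\int_\Om\xi\,(f_\delta[u]-f_\delta[\bar u])+\int_{\p\Om}\psi\mathcal K\xi_\nu^2=\int_\Om(wU^{ij}-\bar w\bar U^{ij})\xi_{ij}.
\]
Since $\nabla_pF^1=0$ on $\p\Om_0$, an integration by parts and the monotonicity of $f^0$ and $\nabla_pF^1$ show that the left side is nonnegative. The arithmetic-geometric mean inequality gives $U^{ij}\bar u_{ij}=\bar U^{ij}u_{ij}\geq2(d\bar d)^{1/2}$. So the integrand on the right is at most
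\[
2\big(d^{1/2}-\bar d^{\,1/2}\big)\big(d^{\theta-1/2}-\bar d^{\,\theta-1/2}\big).
\]
As $\theta<1/2$, this is negative wherever $d\neq\bar d$. Hence $d=\bar d$, and $u=\bar u$ by comparison.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Problem \eqref{Pe} is \eqref{P} with Lagrangians $F^0/\e$, $F^1/\e$ and $\delta=\e^2$. So existence follows from Theorem \ref{T1}.

Now let $\e\leq1$. The constants below do not depend on $\e$. Here $\tilde u=\varphi$, so Lemma \ref{test}, multiplied by $\e$, gives for every $v\in\bar S[\varphi,\Om_0]$
\begin{equation}\label{vi}
\int_{\Om_0}(u_\e-v)\,E[u_\e]+\frac{X_\e}{\e}\leq C\e,\qquad\text{where } X_\e=\int_{\Om\setminus\Om_0}(u_\e-\varphi)^2 .
\end{equation}

\smallskip\noindent
{\it Step 1: Compactness.} Let $M_\e=m-\min u_\e$. Taking $v=\varphi$ in \eqref{vi} and using Lemma \ref{lagr}, we get $X_\e\leq C\e(1+M_\e^2)$. Lemma \ref{convex} gives $M_\e^2\leq C(1+X_\e)$. Thus $M_\e\leq C$ and $X_\e\leq C\e$ for small $\e$, and $|Du_\e|\leq C/\ell$. So any sequence $\e\to0$ has a subsequence along which $u_\e$ converges locally uniformly to a convex function $u$. Since $X_\e\to0$, we have $u\in\bar S[\varphi,\Om_0]$.

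\smallskip\noindent
{\it Step 2: Minimality.} Let $v\in\bar S[\varphi,\Om_0]$, and let $\nu_0$ be the outer unit normal of $\Om_0$. Integrate by parts in \eqref{vi} and use the convexity of $F^0$ in $z$ and of $F^1$ in $p$:
\begin{align*}
J(u_\e)-J(v)&\leq\int_{\Om_0}\big[f^0(x,u_\e)(u_\e-v)+\nabla_pF^1(x,Du_\e)\cdot D(u_\e-v)\big]\\
&\leq C\e+\int_{\p\Om_0}(u_\e-\varphi)\,\nabla_pF^1(x,Du_\e)\cdot\nu_0 .
\end{align*}
The right side tends to $0$, because $u_\e\to\varphi$ uniformly on $\p\Om_0$ and $Du_\e$ is bounded there. By convexity $Du_\e\to Du$ almost everywhere, and these gradients are bounded in $\Om_0$. So $J(u_\e)\to J(u)$, and $J(u)\leq J(v)$.

If $\rho>0$, then $J$ is strictly convex on the convex set $\bar S[\varphi,\Om_0]$. The minimizer is then unique, and the whole family converges to it.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ab} M. Abreu, K\"ahler geometry of toric varieties and extremal metrics. \emph{Internat. J. Math.} 9 (1998), 641--651.

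\bibitem{CG} L. A. Caffarelli and C. E. Guti\'errez, Properties of the solutions of the linearized Monge--Amp\`ere equation. \emph{Amer. J. Math.} 119 (1997), 423--465.

\bibitem{CR} G. Carlier and T. Radice, Approximation of variational problems with a convexity constraint by PDEs of Abreu type. \emph{Calc. Var. Partial Differential Equations} 58 (2019), Art. 170.

\bibitem{CW} A. Chau and B. Weinkove, Monge--Amp\`ere functionals and the second boundary value problem. \emph{Math. Res. Lett.} 22 (2015), 1005--1022.

\bibitem{CGLWZ} G. Cui, C. Gu, N. Q. Le, L. Wang and B. Zhou, Global H\"older estimates for linearized Monge--Amp\`ere equations in divergence form with applications to dual semigeostrophic equations and periodic homogenization. arXiv:2610.02071.

\bibitem{DFS} G. De Philippis, A. Figalli and O. Savin, A note on interior $W^{2,1+\e}$ estimates for the Monge--Amp\`ere equation. \emph{Math. Ann.} 357 (2013), 11--22.

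\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}. Springer, Berlin, 2001.

\bibitem{GL} C. Gu and N. Q. Le, A Green's function approach to linearized Monge--Amp\`ere equations in divergence form and application to singular Abreu type equations. arXiv:2511.15621.

\bibitem{KLWZ} Y. H. Kim, N. Q. Le, L. Wang and B. Zhou, Singular Abreu equations and linearized Monge--Amp\`ere equations with drifts. \emph{J. Eur. Math. Soc.} 28 (2026), 4105--4148.

\bibitem{LeJDE} N. Q. Le, $W^{4,p}$ solution to the second boundary value problem of the prescribed affine mean curvature and Abreu's equations. \emph{J. Differential Equations} 260 (2016), 4285--4300.

\bibitem{Le} N. Q. Le, Singular Abreu equations and minimizers of convex functionals with a convexity constraint. \emph{Comm. Pure Appl. Math.} 73 (2020), 2248--2283; arXiv:1811.02355.

\bibitem{LeJMAA} N. Q. Le, Global H\"older estimates for 2D linearized Monge--Amp\`ere equations with right-hand side in divergence form. arXiv:1902.08113.

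\bibitem{LePRS} N. Q. Le, On approximating minimizers of convex functionals with a convexity constraint by singular Abreu equations without uniform convexity. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 151 (2021), 356--376; arXiv:1910.01486.

\bibitem{LeTw} N. Q. Le, Twisted Harnack inequality and approximation of variational problems with a convexity constraint by singular Abreu equations. \emph{Adv. Math.} 434 (2023); arXiv:2212.05905.

\bibitem{LN} N. Q. Le and T. Nguyen, Global $W^{1,p}$ estimates for solutions to the linearized Monge--Amp\`ere equations. \emph{J. Geom. Anal.} 27 (2017), 1751--1788.

\bibitem{LZ} N. Q. Le and B. Zhou, Solvability of a class of singular fourth order equations of Monge--Amp\`ere type. \emph{Ann. PDE} 7 (2021); arXiv:2011.05262.

\bibitem{Liu} J. Liu, Interior $C^2$ estimate for Monge--Amp\`ere equation in dimension two. \emph{Proc. Amer. Math. Soc.} 149 (2021), 2479--2486.

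\bibitem{RC} J.-C. Rochet and P. Chon\'e, Ironing, sweeping, and multidimensional screening. \emph{Econometrica} 66 (1998), 783--826.

\bibitem{S1} O. Savin, Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge--Amp\`ere equation. \emph{J. Amer. Math. Soc.} 26 (2013), 63--99.

\bibitem{S2} O. Savin, Global $W^{2,p}$ estimates for the Monge--Amp\`ere equation. \emph{Proc. Amer. Math. Soc.} 141 (2013), 3573--3578.

\bibitem{SZ} O. Savin and Q. Zhang, Boundary H\"older gradient estimates for the Monge--Amp\`ere equation. arXiv:1810.10688.

\bibitem{Sch} T. Schmidt, $W^{2,1+\e}$ estimates for the Monge--Amp\`ere equation. \emph{Adv. Math.} 240 (2013), 672--689.

\bibitem{TW05} N. S. Trudinger and X.-J. Wang, The affine Plateau problem. \emph{J. Amer. Math. Soc.} 18 (2005), 253--289.

\bibitem{TW08} N. S. Trudinger and X.-J. Wang, Boundary regularity for the Monge--Amp\`ere and affine maximal surface equations. \emph{Ann. of Math.} (2) 167 (2008), 993--1028.

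\bibitem{W} L. Wang, Interior H\"older regularity of the linearized Monge--Amp\`ere equation. arXiv:2405.13297.

\bibitem{WZ} L. Wang and B. Zhou, Interior $C^{1,\alpha}$ estimates for the linearized Monge--Amp\`ere equation in two dimensions. arXiv:2608.22180.
\end{thebibliography}

\end{document}
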